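# Homogeneous heterotic backgrounds: classification, non-Abelian deformations and central charges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the compact, simply connected, homogeneous solutions of the two-derivative heterotic equations, for any isometry group, isotropy group and compact gauge group. Each solution is an anomaly-free asymmetric coset, deformed by a constant matrix that obeys an explicit algebraic equation. The deformation strictly lowers the central charge unless it is Abelian. As a consequence, for a simple isometry group and Abelian flux, the known asymmetric deformations of Wess–Zumino–Witten models are the only solutions. We describe their non-Abelian counterparts, with quantized squashing and modular-covariant partition functions, and we exhibit further solutions whose leading central charge deficit is irrational.

## 1. Introduction

> *When you have eliminated the impossible, whatever remains, however improbable, must be the truth.*
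> Arthur Conan Doyle, *The Sign of Four*

Few curved string backgrounds are known exactly, and nearly all of them owe their solvability to a current algebra. It is natural to ask whether such constructions find every background with a given amount of symmetry, or only the convenient ones.

The asymmetric deformations of [2,3], the central subject of Orlando's thesis [1], are a case in point. One couples the Cartan currents of a Wess–Zumino–Witten (WZW) model on $G$ to Abelian currents of the heterotic gauge sector. The result is an exact background on the group squashed along its maximal torus $T$, which degenerates to $G/T$ at the boundary of moduli space. The thesis does not address completeness. It leaves the non-Abelian counterpart as its first open problem and expects it to have a discrete structure.

Many other homogeneous solutions are known. They include the cosets of Guadagnini, Martellini and Mintchev [5,6,7], their heterotic versions [8], and the Bismut–Ricci flat metrics of [9,10]. Beta functions and $C$-functions for finite current–current couplings were computed in [15,16,17]. The strongest classification we know of is due to Chen, Yu, Chen and Ni [11]. It applies when there is no gauge field, the isotropy is trivial and all the levels have the same sign.

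We remove these three restrictions and obtain the following.

- Every homogeneous solution is an asymmetric coset deformed by a matrix $\Lambda$, and the field equations reduce to the algebraic equation (14). This determines exactly which spaces and bundles occur.
- At any solution the central charge is at most that of the undeformed coset, with equality only for Abelian $\Lambda$.
- The family of [1] is complete for simple groups and Abelian flux. No non-Abelian deformation is connected to it through solutions, which gives a precise form to the discreteness expected in [1].

These are theorems about the two-derivative action used in [1]. That action omits $\operatorname{tr}R\wedge R$ and is reliable when the levels are large compared with the dual Coxeter numbers. We give an exact description only for the undeformed cosets, which include the non-Abelian squashed groups.

**Plan of the paper.** In Sec. 2 we lift the equations of motion to the gauge bundle. Sec. 3 contains the construction and the two theorems. Sec. 4 is devoted to applications. An elementary inequality is proved in the appendix.

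## 2. The principal bundle point of view

*We fix the conventions, recall how chiral currents appear in target space, and trade the gauge field for extra dimensions.*

### 2.1 Equations of motion

Let $K$ be a compact connected gauge group, $q$ an invariant inner product on $\mathfrak k$, and $A$ a connection on a principal $K$-bundle $P\to M$. The action is

$$
\int\!\sqrt g\,e^{-2\Phi}\Big[R+4(\nabla\Phi)^2-\tfrac1{12}H^2-\tfrac12q(F_{\mu\nu},F^{\mu\nu})+\tfrac{\delta c}{3}\Big],\qquad dH=-q(F\wedge F). \tag{1}
$$

In [1], $q=k_g/4$.

We take $M$ compact, Riemannian and simply connected. A background is *homogeneous* if a compact connected group $G$ acts on $P$ by bundle automorphisms, preserves $(g,H,A)$ and is transitive on $M$. We may assume $G$ semisimple. Indeed, the orbits of its semisimple part fibre $M$ over a torus, which must be a point because $\pi_1(M)=0$.

The trace of the Einstein equation makes $\nabla^2\Phi$ constant, so $\Phi$ is constant. The dilaton equation then only fixes the central charge, and we are left with

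$$
R_{\mu\nu}=\tfrac14H^2_{\mu\nu}+q(F_{\mu\rho},F_\nu{}^\rho),\qquad \nabla^\mu H_{\mu\nu\rho}=0,\qquad D^\mu F_{\mu\nu}+\tfrac12H_{\nu\rho\sigma}F^{\rho\sigma}=0. \tag{2}
$$

All groups act on the right, so that Lie brackets agree with brackets of vector fields. We nevertheless write cosets as $G/L$.

### 2.2 Parallel vectors

On a manifold with a metric $g$ and a closed three-form $H$, set

$$
g(\nabla^\pm_XY,Z)=g(\nabla_XY,Z)\pm\tfrac12H(X,Y,Z),\qquad Ric^+_{\mu\nu}=R_{\mu\nu}-\tfrac14H^2_{\mu\nu}+\tfrac12\nabla^\rho H_{\rho\mu\nu},
$$

where $Ric^+(Y,Z)=\operatorname{tr}(X\mapsto R^+(X,Y)Z)$. Separating symmetric and antisymmetric parts gives

$$
\nabla^\pm v=0\iff v\text{ is Killing and }dv^\flat=\pm\iota_vH. \tag{3}
$$

Such vectors preserve $H$, so they form two Lie algebras $\mathfrak p_\pm$. These are the chiral currents of the sigma model. For $u,u'\in\mathfrak p_+$ and $w,w'\in\mathfrak p_-$, the torsion formula gives

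$$
H(u,u',\cdot)=-g([u,u'],\cdot),\qquad H(w,w',\cdot)=g([w,w'],\cdot),\qquad [u,w]=0. \tag{4}
$$

On each of $\mathfrak p_\pm$ the metric restricts to a constant, invariant inner product.

If $X$ preserves $g$ and $H$, write $\nabla^+_X=\mathcal L_X+T_X$, so that $T_XY=\nabla^-_YX$. For two such vectors $[\mathcal L_X,T_Y]=T_{[X,Y]}$. It follows that

$$
R^+(X,Y)=[T_X,T_Y]+T_{[X,Y]},\qquad T_w=0,\qquad g(T_uY,Z)=H(u,Y,Z). \tag{5}
$$

### 2.3 The Kaluza–Klein lift

On $P$ define

$$
\hat g=g+q(A,A),\qquad \hat H=H+CS(A),\qquad CS(A)=q(A\wedge F)-\tfrac16q(A\wedge[A\wedge A]). \tag{6}
$$

The Bianchi identity says that $d\hat H=0$. It is known [13, Prop. 7.1] that *the equations (2) hold if and only if $Ric^+$ vanishes on $P$*. We recall the reason.

A generator $u\in\mathfrak k$ has $u^\flat=q(u,A)$ and $du^\flat=\iota_u\hat H$, so $\mathfrak k\subset\mathfrak p_+$. The horizontal distribution is therefore $\nabla^+$-parallel. On horizontal lifts $\nabla^+$ agrees with the connection of the base, and (5) gives $\hat g(\nabla^+_uY,Z)=q(u,F(Y,Z))$. Contracting the curvature, we find $\widehat{Ric}{}^+(\cdot,u)=0$ and

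$$
\widehat{Ric}{}^+_{\mu\nu}=Ric^+_{\mu\nu}-q(F_{\mu\rho},F_\nu{}^\rho),\qquad \widehat{Ric}{}^+(u,\partial_\nu)=-q\big(u,D^\mu F_{\mu\nu}+\tfrac12H_{\nu\rho\sigma}F^{\rho\sigma}\big).
$$

Conversely, any pair $(\hat g,\hat H)$ with $\hat H$ closed, $\mathfrak k\subset\mathfrak p_+$ and $\hat g|_{\mathfrak k}=q$ has the form (6). One defines $A$ by $q(u,A)=u^\flat$, and then $\hat g-q(A,A)$ and $\hat H-CS(A)$ descend to $M$.

The scalar $\mathcal S=\hat R-\frac1{12}\hat H^2$ differs from $R-\frac1{12}H^2-\frac12q(F_{\mu\nu},F^{\mu\nu})$ by a constant depending only on $(K,q)$. To this order the central charge is therefore [18]

$$
c=\text{const}-\tfrac32\alpha'\mathcal S. \tag{7}
$$

## 3. Deformations

*We introduce a family of deformed cosets and compute its curvature. We then show that it contains every homogeneous solution, and compare the central charges of its members.*

### 3.1 Background fields for the general deformation

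A set of *coset data* consists of:

- compact connected semisimple groups $G_1,G_2$, possibly trivial, with invariant inner products $Q_1,Q_2$;
- a closed connected subgroup $L\subset G_1\times G_2$;
- a homomorphism $\varphi:L\to K$ obeying the level-matching condition

$$
Q_2=Q_1+\varphi^*q\quad\text{on }\mathfrak l. \tag{8}
$$

Put $(G_+,Q_+)=(G_1\times K,\,Q_1\oplus q)$ and $(G_-,Q_-)=(G_2,Q_2)$. The gauge bundle is

$$
P=(G_+\times G_-)/L\longrightarrow M=(G_1\times G_2)/L.
$$

By (8), $\mathfrak l$ embeds in both $\mathfrak g_+$ and $\mathfrak g_-$, with the same induced inner product. Write $\mathfrak g_\pm=\mathfrak l\oplus\mathfrak m_\pm$ for the orthogonal decompositions.

A *coupling* is an $L$-equivariant linear map $\Lambda:\mathfrak m_-\to\mathfrak m_+$ of operator norm less than one. Let $\tilde\Lambda:\mathfrak g_-\to\mathfrak g_+$ be its extension by the identity of $\mathfrak l$. For $u\in\mathfrak g_+$ and $w\in\mathfrak g_-$, define at the base point $o$

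$$
\hat g(u+w,u+w)=Q_+(u,u)+Q_-(w,w)-2Q_+(u,\tilde\Lambda w). \tag{9}
$$

This form is non-negative and $L$-invariant, and its kernel is exactly $\mathfrak l$. It therefore defines an invariant metric on $P$.

Define $\hat H$ by the first two equations of (4). For $z\in\mathfrak l$ we have $\hat H(u,u',z)=\hat H(w,w',z)=0$ and

$$
\hat H(z,u,w)=-\hat g([z,u],w)-\hat g(u,[z,w])=0.
$$

So $\hat H$ also descends to $P$.

For Killing vectors the Koszul formula reads

$$
2\hat g(\nabla_XY,Z)=\hat g([X,Y],Z)+\hat g([X,Z],Y)+\hat g(X,[Y,Z]).
$$

Take $Y=u$. For $(X,Z)=(u',u'')$, $(u',w)$ and $(w,w')$, the right-hand side is $\hat g([u',u],u'')$, $\hat g([u',u],w)$ and $\hat g([w,w'],u)$ respectively. Each of these equals $\hat H(u,X,Z)$, so $\nabla^+u=0$. In the same way $\nabla^-w=0$.

Next, $\iota_vd\hat H=-d\iota_v\hat H=\mp d\,dv^\flat=0$ for $v\in\mathfrak g_\pm$. These vectors span $TP$, so $\hat H$ is closed.

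By Sec. 2.3 we have obtained a heterotic configuration on $M$. Let $\theta_i=dg_i\,g_i^{-1}$ and $\omega_i=Q_i([\cdot,\cdot],\cdot)$, and split $\tilde\Lambda=(\Lambda_1,\Lambda_K)$ along $\mathfrak g_1\oplus\mathfrak k$. Pulled back to $G_1\times G_2$, the fields are

$$
\begin{cases}
A=-\Lambda_K\theta_2,\\
ds^2=Q_1(\theta_1,\theta_1)+Q_2(\theta_2,\theta_2)-2Q_1(\theta_1,\Lambda_1\theta_2)-q(A,A),\\
H=\omega_2-\omega_1+dQ_1(\theta_1\wedge\Lambda_1\theta_2)-CS(A).
\end{cases} \tag{10}
$$

The simplest example has $G_1=1$, $G_2=SU(2)$ and $K=U(1)$. With $L=1$ it is the squashed three-sphere of [1]. With $L=U(1)$ it is the two-sphere with a monopole.

### 3.2 Geometry of the deformed cosets

We may assume $\dim\mathfrak m_+=\dim\mathfrak m_-$, after adding uncoupled flat circles to one side. Choose orthonormal bases $e_i$ of $\mathfrak m_+$ and $\bar e_i$ of $\mathfrak m_-$ such that

$$
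\Lambda\bar e_i=\lambda_ie_i,\qquad 0\le\lambda_i<1,\qquad \gamma_i=\frac1{1-\lambda_i^2}. \tag{11}
$$

The indices $a,b,i,j,k$ run over $\mathfrak m_\pm$. The index $r$ labels an orthonormal basis of $\mathfrak l$, with images $e_r,\bar e_r$ and $\lambda_r=1$. All sums are written explicitly.

Let $f$ and $\bar f$ be the structure constants of $\mathfrak g_+$ and $\mathfrak g_-$. The equivariance of $\Lambda$, and the Casimir of $\mathfrak l$ on $\mathfrak m_+$, read

$$
\lambda_j\bar f_{rbj}=\lambda_bf_{rbj},\qquad C_{ab}=\sum_{r,j}f_{raj}f_{rbj}. \tag{12}
$$

Define

$$
\mathcal R_{ab}=\lambda_bC_{ab}+\sum_{j,k}\gamma_j\gamma_k\big(\lambda_kf_{ajk}-\lambda_a\lambda_j\bar f_{ajk}\big)\big(\lambda_j\bar f_{bjk}-\lambda_b\lambda_kf_{bjk}\big). \tag{13}
$$

We claim that *the fields (10) solve the equations of motion if and only if*

$$
\mathcal R_{ab}=0\quad\text{for all }a,b. \tag{14}
$$

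For trivial $L$ and $\mathfrak g_+\simeq\mathfrak g_-$, (13) is the beta function of [15]. That paper also treats a one-coupling coset. The derivation below covers arbitrary isotropy.

By (5), $R^+(w,\cdot)=0$ for $w\in\mathfrak g_-$. Also $R^+(\cdot,\cdot)u=0$ for $u\in\mathfrak g_+$. Hence $Ric^+(w,\cdot)=Ric^+(\cdot,u)=0$. Since $e_r=-\bar e_r$ at $o$, the only remaining components are $Ric^+(e_a,\bar e_b)$. We show that they equal $\mathcal R_{ab}$.

The orthogonal complement of $\mathfrak g_+$ in $T_oP$ has the orthogonal basis $n_j=\bar e_j+\lambda_je_j$, with $|n_j|^2=1/\gamma_j$. Each $T_{e_i}$ is antisymmetric and preserves the span of $\mathfrak g_+$, so it preserves this complement. From (4) and (5),

$$
T_{e_i}n_j=\sum_k\gamma_kW_{ijk}\,n_k,\qquad W_{ijk}=\hat H(e_i,n_j,n_k)=\lambda_j\lambda_kf_{ijk}-\lambda_i\bar f_{ijk}.
$$

The same holds with $r$ in place of $i$. Using $W_{jkj}=0$, we get

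$$
\begin{aligned}
Ric^+(e_a,\bar e_b)&=\sum_j\gamma_j\lambda_j\,\hat g\big(R^+(e_j,e_a)n_b,n_j\big)\\
&=\sum_{j,k}\gamma_j\gamma_k\lambda_jW_{ajk}W_{jbk}+\sum_{j,k}\gamma_j\lambda_jf_{jak}W_{kbj}+\sum_{j,r}\gamma_j\lambda_jf_{jar}W_{rbj}.
\end{aligned}
$$

Exchange $j$ and $k$ in the second sum. It then combines with the first, because

$$
\lambda_jW_{ajk}+(1-\lambda_j^2)\lambda_kf_{ajk}=\lambda_kf_{ajk}-\lambda_a\lambda_j\bar f_{ajk}.
$$

This gives the double sum in (13). In the third sum, (12) gives $\gamma_j\lambda_jW_{rbj}=-\lambda_bf_{rbj}$, so that sum equals $\lambda_bC_{ab}$. The claim follows.

In particular, $\Lambda=0$ is always a solution. We call it the *undeformed coset*.

### 3.3 A completeness theorem

*Every homogeneous solution of (2) on a compact simply connected manifold has the form (10), for some coset data and some coupling satisfying (14).*

The idea is to split each isometry into two chiral halves. In conformal field theory this goes back to Affleck [14]. Its geometric form, Step b below, was established in [11] for group manifolds. We work on $P$, where $Ric^+=0$.

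**Step a.** For $Y,Z\in\mathfrak g$, Cartan's formula gives $\iota_{[Y,Z]}\hat H=d(\iota_Y\iota_Z\hat H)$. Since $\mathfrak g=[\mathfrak g,\mathfrak g]$, every $X\in\mathfrak g$ admits a vector field $\xi$ with $d\xi^\flat=\iota_X\hat H$. Adding a gradient, we make $\xi$ divergence-free.

**Step b.** For a vector field $v$, let $s_v$ and $a_v$ be the symmetric and antisymmetric parts of $\nabla_\mu v_\nu$, and let $h_v=\frac12\iota_v\hat H$. Then $\nabla^\pm v=s_v+a_v\mp h_v$.

The Einstein equation says $Ric(v,v)=|h_v|^2$, and $\hat H$ is coclosed. For divergence-free $v,v'$, integration by parts therefore gives

$$
\int|s_v|^2=\int\big(|a_v|^2-|h_v|^2\big),\qquad \int\langle a_v,h_{v'}\rangle=\int\langle h_v,a_{v'}\rangle.
$$

We have $s_X=0$ and $a_\xi=h_X$. Hence the integrals of $|a_X|^2$, $|a_\xi|^2$ and $\langle a_X,h_\xi\rangle$ all equal that of $|h_X|^2$. It follows that

$$
\int\big(|s_\xi|^2+|a_X-h_\xi|^2\big)=\int\big(|a_\xi|^2+|a_X|^2-2\langle a_X,h_\xi\rangle\big)=0.
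$$

So $X\pm\xi\in\mathfrak p_\pm$, and $\mathfrak g\subset\mathfrak p_++\mathfrak p_-$.

**Step c.** The algebras $\mathfrak p_\pm$ commute and carry invariant inner products. Their derived algebras $\mathfrak p'_\pm$ are thus compact semisimple and intersect trivially. As $\mathfrak g=[\mathfrak g,\mathfrak g]$, we have $\mathfrak g\subset\mathfrak p'_+\oplus\mathfrak p'_-$. Let $\mathfrak g_1$ and $\mathfrak g_2$ be the two projections of $\mathfrak g$. Both are semisimple.

The algebra $\mathfrak k$ commutes with $\mathfrak g$ and with $\mathfrak p_-$, hence with $\mathfrak g_1$. By invariance it is also orthogonal to $\mathfrak g_1=[\mathfrak g_1,\mathfrak g_1]$.

Let $G_1,G_2$ be the corresponding simply connected groups. Then $G_1\times K\times G_2$ acts transitively on $P$. The stabilizer of a point $o$ meets $K$ trivially. It is therefore the graph of a homomorphism $\varphi:L\to K$, with $L$ closed in $G_1\times G_2$. We get $M=(G_1\times G_2)/L$, and $L$ is connected because $M$ is simply connected.

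**Step d.** Let $Q_\pm$ be the restrictions of $\hat g$ to $\mathfrak g_+=\mathfrak g_1\oplus\mathfrak k$ and $\mathfrak g_-=\mathfrak g_2$. Define $\tilde\Lambda$ by $\hat g(u,w)|_o=-Q_+(u,\tilde\Lambda w)$. At $o$,

$$
|u+w|^2=|u-\tilde\Lambda w|^2+|w|^2-|\tilde\Lambda w|^2.
$$

This is non-negative and vanishes exactly on the isotropy algebra. So the singular values of $\tilde\Lambda$ are at most one, and $\mathfrak l$ is the graph of $\tilde\Lambda$ over the subspace where they equal one. This is condition (8).

The rest of $\tilde\Lambda$ is an $L$-equivariant map $\mathfrak m_-\to\mathfrak m_+$ of norm less than one. The metric is thus (9), and $\hat H$ is determined by (4). Sec. 3.2 completes the proof.

### 3.4 A central charge theorem

Call $\Lambda$ *Abelian* if the images of $\Lambda$ and $\Lambda^T$ are Abelian subalgebras commuting with $\mathfrak l$. By (13), every Abelian coupling is a solution. These are the truly marginal deformations of Chaudhuri and Schwartz [4]. Their criterion is perturbative in the coupling, while the following statement holds for couplings of any size.

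*Fix the coset data. Every solution satisfies $c(\Lambda)\le c(0)$, with equality if and only if $\Lambda$ is Abelian. The Abelian couplings form a whole connected component of the set of solutions.*

**Step a.** We first compute $\mathcal S$ off shell; for trivial $L$ compare [16]. For invariant variations with $\delta\hat H=d\beta$, total derivatives vanish and

$$
\delta\mathcal S=-Ric^{+\,\mu\nu}(\delta\hat g-\beta)_{\mu\nu}.
$$

A variation of $\Lambda$ has $\beta(u,w)=-\delta\hat g(u,w)=Q_+(u,\delta\Lambda\,w)$, with no components on $\mathfrak g_+\times\mathfrak g_+$ or $\mathfrak g_-\times\mathfrak g_-$. The basis dual to $e_a,\bar e_a$ is $\gamma_a(e_a+\lambda_a\bar e_a),\ \gamma_an_a$. Hence

$$
\delta\mathcal S=2\sum_{a,b}\gamma_a\gamma_b\,\mathcal R_{ab}\,\delta\Lambda_{ab}. \tag{15}
$$

The diagonal components of (13) are

$$
\mathcal R_{aa}=\lambda_aC_{aa}+\sum_{j,k}\gamma_j\gamma_k\Big[(1+\lambda_a^2)\lambda_j\lambda_kf_{ajk}\bar f_{ajk}-\tfrac12\lambda_a(\lambda_j^2+\lambda_k^2)(f_{ajk}^2+\bar f_{ajk}^2)\Big]. \tag{16}
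$$

Put $\sigma_i=\gamma_i\lambda_i^2$. For each triple $ijk$, whose indices we suppress, put

$$
\mathsf p=\gamma_i\gamma_j\gamma_k\,\lambda_i\lambda_j\lambda_k,\qquad \mathsf s=\sigma_i\sigma_j+\sigma_j\sigma_k+\sigma_k\sigma_i+2\sigma_i\sigma_j\sigma_k.
$$

Then

$$
\Delta\mathcal S\equiv\mathcal S(\Lambda)-\mathcal S(0)=\sum_a\sigma_aC_{aa}+\tfrac16\sum_{i,j,k}\big[4f\bar f\,\mathsf p-(f^2+\bar f^2)\,\mathsf s\big]. \tag{17}
$$

Indeed, the right-hand side vanishes at $\Lambda=0$, and its derivative with respect to $\lambda_a$ is $2\gamma_a^2$ times (16). So it agrees with the integral of (15) along the ray $t\Lambda$.

**Step b.** Expression (17) has no definite sign. At a solution, however, all its $\lambda$-derivatives vanish, and we may subtract any combination of them. We choose

$$
\mathcal D=\tfrac16\sum_a\lambda_a(2+\lambda_a)(1-\lambda_a^2)\frac{\partial}{\partial\lambda_a},
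$$

for which

$$
\mathcal D\sigma_a=\tfrac13(2+\lambda_a)\sigma_a,\qquad \mathcal D(\gamma_a\lambda_a)=\big[\tfrac13+\tfrac16\lambda_a(1+\lambda_a)^2\big]\gamma_a\lambda_a.
$$

With $(x,y,z)=(\lambda_i,\lambda_j,\lambda_k)$, this gives

$$
\mathcal D\mathsf s-\mathsf s=\tfrac13\gamma_i\gamma_j\gamma_k\,U,\qquad \mathcal D\mathsf p-\mathsf p=\tfrac16\gamma_i\gamma_j\gamma_k\,V,
$$

where

$$
U=\sum_{\rm cyc}x^2y^2(1+x+y)+3x^2y^2z^2,\qquad V=xyz\sum_{\rm cyc}x(1+x)^2. \tag{18}
$$

At a solution $\Delta\mathcal S=(1-\mathcal D)\Delta\mathcal S$, that is,

$$
\Delta\mathcal S=\frac13\sum_a\frac{\lambda_a^2\,C_{aa}}{1+\lambda_a}+\frac1{18}\sum_{i,j,k}\gamma_i\gamma_j\gamma_k\Big[(f^2+\bar f^2)(U-V)+(f-\bar f)^2\,V\Big]. \tag{19}
$$

In the appendix we prove that $U\ge V$ on $[0,1)^3$, with equality only if $x=y=z$ or two of the variables vanish. Every term of (19) is thus non-negative, and (7) gives $c(\Lambda)\le c(0)$.

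**Step c.** Suppose $\Delta\mathcal S=0$. Then $\lambda_aC_{aa}=0$ for every $a$. Moreover, each triple with $(f,\bar f)\ne0$ is of one of two kinds:

1. at most one of its three $\lambda$'s is non-zero;
2. all three equal some $\lambda>0$, and $f=\bar f$.

The first kind contributes nothing to (16). The second contributes $\gamma^2\lambda^2(1-\lambda)^2f^2>0$, so $\mathcal R_{aa}=0$ excludes it. Hence $f_{ijk}=\bar f_{ijk}=0$ whenever $\lambda_i\lambda_j\neq0$.

For $\lambda_a\neq0$, the condition $C_{aa}=0$ gives $f_{raj}=0$, and then (12) gives $\bar f_{raj}=0$. So $\Lambda$ is Abelian. Conversely, (17) vanishes for Abelian $\Lambda$.

Finally, $Ric^+$ is rational in $\Lambda$, so the solutions form a semi-algebraic set. It has finitely many components, each connected by piecewise smooth paths. By (15), $\mathcal S$ is constant on each of them (the finiteness of the set of values is also in [12]). The Abelian couplings are connected to $0$ by rescaling, and they are exactly the solutions with $\Delta\mathcal S=0$. They therefore form one component.

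## 4. Applications

*We determine the spaces that carry solutions and show that the Abelian deformations are complete. We then turn to two kinds of non-Abelian backgrounds.*

### 4.1 Which spaces occur

Set $Q=Q_2-Q_1$. Sec. 3.3 and the solution $\Lambda=0$ together give the following criterion.

*A principal $K$-bundle over a compact simply connected manifold carries a homogeneous solution if and only if it can be written as $G\times_\varphi K\to G/L$, where $G$ is compact semisimple and $\mathfrak g$ has a non-degenerate invariant symmetric form $Q$, of any signature, with $Q|_{\mathfrak l}=\varphi^*q$.*

For trivial $K$ this characterizes the compact simply connected manifolds with a homogeneous Bismut–Ricci flat metric. If $\mathfrak m_+$ and $\mathfrak m_-$ share no irreducible representation of $L$, the undeformed coset is the only solution with the given data.

### 4.2 Abelian gauge fields

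Let the transitive group $G$ be simple. Then $\mathfrak g_1$ is either zero or isomorphic to $\mathfrak g$.

In the second case it provides $\dim G\ge\dim M$ horizontal vector fields, pointwise independent and closed under brackets. So $F=0$, and by (4) the background is the WZW model on $G$. In the first case $G_1=1$ and $\mathfrak g_2=\mathfrak g$.

Now take $G_1=1$ and $K$ Abelian. Then $\mathfrak l$ is Abelian, $f=0$ and $C=0$, so (17) gives $\Delta\mathcal S\le0$. By Sec. 3.4, $\Lambda$ must be Abelian. Thus $\tilde\Lambda$ is supported on a Cartan subalgebra. In terms of the orthonormal Maurer–Cartan forms $J^i$ along it, (10) becomes

$$
ds^2=Q(\theta,\theta)-\sum_i\lambda_i^2J^iJ^i,\qquad A^i=-\lambda_iJ^i,\qquad H=\omega-\sum_i\lambda_i^2J^i\wedge dJ^i. \tag{20}
$$

Here $0\le\lambda_i\le1$, and the directions with $\lambda_i=1$ span the torus $L$. These are the backgrounds of [1], with $\lambda_i=\sqrt2\,\mathrm h_i$.

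*For a simple transitive group and an Abelian gauge group, the asymmetric deformations and their decoupling limits are the only solutions.*

In particular, the only invariant metric on $G/T$ that Abelian flux can support is the restriction of the Killing metric. The Kähler metric on $SU(3)/U(1)^2$, proposed in [1] as a second background with $U(1)^2$ flux, therefore does not solve (2). This concerns the geometric interpretation of that coset theory and not its existence.

### 4.3 Non-Abelian squashing

Let $G$ be simple and $N\subset G$ a connected simple subgroup. Let $\varphi:N\to K$ be a non-trivial homomorphism. Then

$$
\varphi^*q=x\,Q|_{\mathfrak n},\qquad x=\frac{I_K\,k_g}{I_G\,k},
$$

where $k,k_g$ are the levels and $I_G,I_K$ are the embedding indices. For every $x$ we can solve (8), with $L=N$ embedded diagonally:

| | $(G_1,Q_1)$ | $(G_2,Q_2)$ | $M$ |
|---|---|---|---|
| $x<1$ | $(N,\,(1-x)Q)$ | $(G,Q)$ | $G$ |
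| $x=1$ | trivial | $(G,Q)$ | $G/N$ |
| $x>1$ | trivial | $(G\times N,\ Q\oplus(x-1)Q)$ | $G$ |

Set $\Lambda=0$ in (10) and restrict to $G$. We obtain the solutions

$$
\begin{cases}
ds^2=Q(\theta,\theta)-\min(x,1/x)\,Q(\theta_{\mathfrak n},\theta_{\mathfrak n}),\\
A=-\min(1,1/x)\,\varphi(\theta_{\mathfrak n}),\\
H=\omega-CS(A).
\end{cases} \tag{21}
$$

This is the non-Abelian version of (20). The squashing is now fixed by a ratio of integers, and $G/N$ takes the place of $G/T$.

For $x\neq1$ the same fields also arise from the data $G_1=L=1$, $G_2=G$, with the non-Abelian coupling $\lambda^2=\min(x,1/x)$ on $\mathfrak n$. By Sec. 3.4, no path of conformal couplings joins them to the WZW point. In this presentation they are infrared fixed points of the kind found in [15,17].

### 4.4 Partition functions

The lift of an undeformed coset is the target space of the WZW model on $G_+\times G_-$ with $L$ gauged chirally in each factor [5,6]. Condition (8) is its classical anomaly cancellation. The methods of [7,8] then give the exact theory, which we record for semisimple $L$. This covers (21).

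Let $\chi$ denote affine characters, $\Xi_s$ the free-fermion character with spin structure $s$, and $\Gamma$ the character of the heterotic gauge lattice. With a chemical potential $\nu$ for $L$, define branching functions by

$$
\chi^{G_2}_\beta(\nu)\,\Xi^{\mathfrak m_-}_s(\nu)=\sum_\mu B^{\beta,s}_\mu\,\chi^L_\mu(\nu),\qquad \chi^{G_1}_\alpha(\nu)\,\Gamma(\varphi\nu)=\sum_\mu D^\alpha_\mu\,\chi^L_\mu(\nu).
$$

The same characters of $L$ appear in both expansions provided that, for each simple factor of $L$,

$$
\sum I_2(k_2+g_2^*)-g_L^*=\sum I_1k_1+I_Kk_g. \tag{22}
$$

The sums run over the simple factors of $G_2$ and $G_1$. The $k_i$ are bosonic levels, the $I_i$ are embedding indices, and $g^*$ denotes dual Coxeter numbers. Equation (22) is (8) corrected by the fermion anomaly.

Up to the usual multiplicity from field identifications, the partition function is

$$
Z_s=\Xi^{\mathfrak g_1}_s\sum_{\alpha,\beta,\mu}\chi^{G_1}_\alpha\,B^{\beta,s}_\mu\;\overline{\chi^{G_2}_\beta\,D^\alpha_\mu}. \tag{23}
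$$

Affine characters transform in unitary representations $\rho$ of the modular group, with a $\nu$-dependent prefactor fixed by the level [19]. These prefactors cancel in the branching relations. Apart from the transformations of $\Xi_s$ and $\Gamma$, both $\chi^{G_1}B$ and $\chi^{G_2}D$ therefore transform in $\rho_{G_1}\otimes\rho_{G_2}\otimes\bar\rho_L$. By unitarity, $Z_s$ transforms like $\dim M$ free fermions times $\bar\Gamma$, as the heterotic sum over spin structures requires.

### 4.5 Irrational backgrounds

One might hope that every solution is an undeformed coset, or an Abelian deformation of one, for a suitable choice of data. This is false.

Take $G_1=1$ and $G_2=K=G$ simple, with $\varphi$ the inclusion of $L$. Let $Q_2=q=Q$ be minus the Killing form. Assume $C_{ab}=\kappa\,\delta_{ab}$ with $0<\kappa<\frac12$. Then $\sum_{j,k}f_{ajk}f_{bjk}=(1-2\kappa)\delta_{ab}$.

Choose $\Lambda=-\lambda\cdot\mathrm{id}$ on $\mathfrak m$, so that $f_{ijk}=-\bar f_{ijk}$ in the bases (11). Equation (13) becomes

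$$
\mathcal R_{ab}=\lambda\Big[\kappa-\frac{(1-2\kappa)\lambda}{(1-\lambda)^2}\Big]\delta_{ab}.
$$

This is the coset beta function of [15], evaluated at negative coupling. It vanishes at

$$
\lambda=\frac{1-\sqrt{1-4\kappa^2}}{2\kappa}\in(0,1).
$$

The corresponding fields on $G/L$ are

$$
ds^2=(1-\lambda^2)\,Q|_{\mathfrak m},\qquad A=\lambda\theta_{\mathfrak m}-\theta_{\mathfrak l},\qquad H=(1+\lambda)^2(1-2\lambda)\,\omega|_{\mathfrak m}. \tag{24}
$$

Equations (17) and (19) both give

$$
\Delta\mathcal S=\frac{\kappa\lambda^2}{3(1-\lambda)}\,\dim(G/L).
$$

The six-manifolds $SU(3)/U(1)^2$ and $S^6=\mathrm G_2/SU(3)$ have $\kappa=\frac13$, hence $\lambda=(3-\sqrt5)/2$. At level $k$ the form $Q$ is rescaled by $\alpha'k/4g^*$, and (7) gives, to leading order,

$$
c(\Lambda)-c(0)=-4(\sqrt5-2)\,\frac{g^*}{k}. \tag{25}
$$

For any undeformed coset, on the other hand, (4) gives

$$
\mathcal S=\tfrac16\hat H^2=\tfrac16\big(|f_{\mathfrak g_+}|^2+|f_{\mathfrak g_-}|^2-|f_{\mathfrak l}|^2\big).
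$$

A simple factor at level $k$ has $|f|^2=4g^*\dim/(\alpha'k)$, so $\alpha'\mathcal S$ is rational when the levels are integers. Abelian deformations do not change it. For these two backgrounds $\alpha'\mathcal S$ is irrational. They are thus neither undeformed cosets with integer levels nor Abelian deformations of such cosets, whatever data are used.

## 5. Conclusions and further perspectives

Homogeneity and the equations of motion force a heterotic background to be a current–current deformation of an asymmetric coset. Within this picture, the deformations of [1] are characterized as those that preserve the central charge. Every other solution lowers it by a finite amount.

Three questions remain open. We have solved (14) completely for simple groups with Abelian flux, but we do not have a list of its solutions for general data. We have established the backgrounds (24) only at leading order, and (25) suggests that their exact completion, if it exists, is an irrational conformal field theory. Finally, the proof of completeness uses compactness and a positive metric, so the $SL(2,\mathbb R)$ deformations of [1] need a different argument.

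## Appendix. The inequality $U\ge V$

Group the terms of (18) by degree, $U-V=D_4+D_5+D_6$, with

$$
D_4=\tfrac12\sum_{\rm cyc}x^2(y-z)^2,\qquad D_5=\sum_{\rm cyc}x^3(y-z)^2,\qquad D_6=-\tfrac12xyz(x+y+z)\sum_{\rm cyc}(y-z)^2.
$$

By symmetry assume $1>x\ge y\ge z\ge0$ and $x>0$. Consider the homogeneous polynomial $E=x^2D_4+xD_5+D_6$. To find its sign we may rescale to $x=1$, where

$$
2E=(y-z)^2\big[3-yz(1+y+z)\big]+(y-z)\big[y(1+2y+z)(1-z)^2-z(1+y+2z)(1-y)^2\big].
$$

The first bracket is non-negative for $y,z\le1$. The second is non-negative by comparing its two products factor by factor. So $E\ge0$, and in the original variables

$$
U-V=E+(1-x^2)D_4+(1-x)D_5\ge0.
$$

Equality requires $D_4=0$, that is $xy=yz=zx$. Then either $x=y=z$ or two of the variables vanish.
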